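\documentclass[12pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\def\RR{{\mathbb R}}
\def\Sp{{\mathbb S}}
\def\eps{\varepsilon}
\def\fp{\operatorname{f.p.}\!\int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Multi-bump solutions of the Nirenberg problem\\ near the critical hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Nirenberg problem on $\Sp^n$, $n\ge4$, for functions whose critical points have order of flatness $n-2$. Compactness can be lost when the least eigenvalue of an interaction matrix crosses zero. Li, Nguyen and Wang recently showed that this loss is one-sided for axisymmetric two-bump solutions, when the next-order exponents are less than $n$. We remove the symmetry assumption, allow any number of bumps, and remove the restriction on the exponents. If an explicit coefficient is non-zero, each critical configuration carries exactly one large solution on one side of its critical hypersurface, and none on the other side or on the hypersurface itself. This solution is non-degenerate, and we compute its Morse index and blow-up rate. For $n\ge5$ there is a regime in which the side depends on the function away from its critical points. On $\Sp^4$ we obtain a priori bounds and a degree formula for Morse functions on the critical hypersurfaces.
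\end{abstract}

\section{Introduction}

Let $(\Sp^n,g_0)$ be the unit sphere in $\RR^{n+1}$. The Nirenberg problem asks which functions $K$ are scalar curvatures of metrics $g$ conformal to $g_0$. For $n\ge3$, put $p=\frac{n+2}{n-2}$, $q=p+1$ and $g=4n(n-1)u^{4/(n-2)}g_0$. The equation to be solved is
\begin{equation}\label{eq}
\mathcal Lu:=-\Delta_{g_0}u+\frac{n(n-2)}4u=n(n-2)Ku^p,\qquad u>0\quad\text{on }\Sp^n.
\end{equation}

Existence theorems in dimensions two and three go back to Moser \cite{M}, Chang and Yang \cite{CY}, and Bahri and Coron \cite{BC}. For compactness in these dimensions see \cite{CGY,SZ}. Li \cite{L95,L96} developed the theory for $n\ge4$ and found that solutions can concentrate at several points at once when the critical points of $K$ have order of flatness $n-2$. His a priori bounds require the least eigenvalues of certain interaction matrices to be non-zero. Related results are in \cite{BCCH,CL98,CL01}, and critical submanifolds of the same flatness are studied in \cite{JP}. The present paper describes the solutions that escape to infinity when one of these eigenvalues tends to zero.

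We first recall the closest earlier result. Let $P_1,P_2$ be the poles and $\theta_i$ the distance to $P_i$. Fix $\mu_1,\mu_2>n-2$, $b_1,b_2\in\RR$ and a modulus of continuity $\omega$. For $\nu=(K_1,K_2,-a_1,-a_2)\in\RR^4_+$, let $\hat\Sigma_\nu$ be the class of positive axisymmetric $C^1$ functions with
\begin{equation}\label{axi}
K=K_i+a_i\theta_i^{n-2}+b_i\theta_i^{\mu_i}+R^{(i)}(\theta_i),\qquad |R^{(i)}|+\theta_i|(R^{(i)})'|\le\omega(\theta_i)\theta_i^{\mu_i}
\end{equation}
for $0\le\theta_i\le\pi$, $i=1,2$. Write $\nu\in\Sigma^+$, $\Sigma^0$ or $\Sigma^-$ according as
\[
\frac{K_1K_2}{a_1a_2}-\frac{2^{2(n-3)}(n-2)^2}{(n-1)^2}
\]
is positive, zero or negative. The degree of the axisymmetric problem jumps across $\Sigma^0$ \cite{L96}. Li, Nguyen and Wang \cite[Theorem 1.1]{LNW} consider $\mu_1,\mu_2<n$ and $b_1b_2\ne0$, with a further non-vanishing condition if $\mu_1=\mu_2$. They prove that, as $\nu\to\bar\nu\in\Sigma^0$, there are arbitrarily large axisymmetric solutions on one side of $\Sigma^0$, while axisymmetric solutions stay bounded on the other.

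Their theorem does not count the large solutions and does not cover $\nu\in\Sigma^0$. Its hypotheses also exclude all smooth $K$, whose expansions contain only even powers of $\theta_i$. We settle these points within a result that needs no symmetry of $K$ or of $u$.

From now on $n\ge4$ and $\sigma=|\Sp^{n-1}|$. A \emph{chart} at $P\in\Sp^n$ is a stereographic coordinate $y\in\RR^n$ with $|y|=2\tan(\theta/2)$, where $\theta$ is the distance to $P$. It is determined by an orthonormal frame at $P$. For a function $f$ on $\RR^n$ set
\[
f^\sharp(\xi)=\frac{n-2}{\sigma}\int_{\RR^n}\frac{f(y+\xi)}{(1+|y|^2)^n}\,dy.
\]

Fix $\mu\in(n-2,n]$. Let $K=K^{(m)}$ be a sequence of positive functions, bounded in $C^1(\Sp^n)$ and converging uniformly to $\bar K$, each with marked points $P_1,\dots,P_N$. We suppress the index $m$ and denote limits by bars. The sequence is \emph{admissible} if the following hold.
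\begin{enumerate}[(H1)]
\item In a chart at $P_i$, for $|y|\le1$ and with a fixed modulus $\omega$,
\begin{gather*}
K=K_i+Q_i+T_i+S_i+R_i,\\
|R_i|\le\omega(|y|)|y|^\mu,\qquad|\nabla(K-Q_i)|\le\omega(|y|)|y|^{n-3}.
\end{gather*}
Here $K_i=K(P_i)$. The functions $Q_i,T_i,S_i$ are positively homogeneous of degrees $n-2$, $n-1$, $\mu$. Moreover $Q_i$ is even and $T_i$ is odd.
\item The $P_i$ converge to distinct points, the frames converge, and $\bar K_i>0$. The $Q_i$ converge in $C^1(\Sp^{n-1})$, and the $T_i,S_i$ converge in $C^0(\Sp^{n-1})$.
\item $\nabla\bar Q_i\neq0$ on $\RR^n\setminus\{0\}$. The origin is the only critical point of $\bar Q_i^\sharp$, and $A_i:=\nabla^2\bar Q_i^\sharp(0)$ is invertible.
\end{enumerate}
Constant sequences are allowed. Terms of order higher than $n$ belong to $R_i$, so $\mu\le n$ is no restriction. By convexity of $|\cdot|^{n-2}$, (H3) holds for $a|y|^{n-2}$ and for $\sum_lc_l|y_l|^{n-2}$ whenever the coefficients are non-zero. For $n=4$ it holds at every non-degenerate critical point.

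Let $a_i$ and $b_i$ now denote the means of $Q_i$ and $S_i$ over $\Sp^{n-1}$. Put $G_i=|\cdot-P_i|^{2-n}$, with the distance of $\RR^{n+1}$. For non-empty $J\subset\{1,\dots,N\}$ define the matrix $M=M_J$ by
\[
M_{ii}=-\frac{Q_i^\sharp(0)}{K_i}=-\frac{(n-2)a_i}{2(n-1)K_i},\qquad M_{ij}=-G_j(P_i)\qquad(i,j\in J,\ i\ne j).
\]
Up to a diagonal congruence, this is the matrix of \cite{L96}. By the Perron--Frobenius theorem, its least eigenvalue $\rho_J$ is simple and is the only eigenvalue with a positive eigenvector. The critical hypersurfaces are the sets $\{\rho_J=0\}$. We call $J$ \emph{resonant} if $\bar\rho_J=0$, and we then let $e$ be the positive unit vector with $\bar Me=0$.

The side on which blow-up occurs is decided by a function $\Theta$ of $x\in(0,\infty)^J$, homogeneous of degree
\[
\kappa=\frac{2\mu}{n-2}>2.
\]
The speed of blow-up is described by a function $\ell$. Put $H_i=\sum_{j\in J\setminus\{i\}}x_jG_j$ and $h_i=H_i(P_i)$. There are three cases. In the formulas for $\Theta$, sums run over $J$ and all data take their limiting values.

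\medskip\noindent
\underline{Case I.} $\mu<n$. Here $\ell(\eps)=\eps^{\mu-n+2}$ and
\[
\Theta(x)=(n-2)\Big(\int_0^\infty\frac{r^{n+\mu-1}\,dr}{(1+r^2)^n}\Big)\sum_ib_iK_i^{\frac{\mu-n}2}x_i^\kappa.
\]

\noindent
\underline{Case II.} $\mu=n$. Here $\ell(\eps)=\eps^2\ln(1/\eps)$ and
\[
\Theta(x)=\begin{cases}(n-2)\sum_ib_ix_i^q,&n\ge5,\\[2pt]
2\sum_i\big(b_ix_i^4+4a_ix_i^3h_i+6K_ix_i^2h_i^2\big),&n=4.\end{cases}
\]

\noindent
\underline{Case III.} $\mu=n\ge5$, $b_i=0$ for all $i\in J$ and all $m$, and $\int_0^1\omega(r)\,dr/r<\infty$. The function of Case II then vanishes. We use instead $\ell(\eps)=\eps^2$ and
\begin{equation}\label{III}
\Theta(x)=\frac{n-2}\sigma\fp_{\Sp^n}K\Big(\sum_ix_iG_i\Big)^q-\frac12\sum_ix_i^q\,\zeta_i\cdot A_i^{-1}\zeta_i,
\end{equation}
where $\zeta_i=\nabla T_i^\sharp(0)+2K_ix_i^{-1}\nabla H_i(P_i)$. To define the finite part, remove the ball $\{|y|<r\}$ about each $P_i$, $i\in J$. The remaining integral equals $c_1r^{-n}+c_2r^{-2}+c_3+o(1)$ as $r\to0$ (see the appendix), and the finite part is $c_3$.

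\medskip
For resonant $J$ set $\Theta_J=\Theta(e)$. We say that $J$ is \emph{active} for $K^{(m)}$ if it is resonant and $\rho_J\Theta_J>0$. For large $m$ we then define the small number $\eps_J>0$ by
\begin{equation}\label{rate}
\ell(\eps_J)=\frac{2\rho_J}{\kappa\,\Theta_J}.
\end{equation}
For reference, the main symbols are listed here.

\begin{center}
\begin{tabular}{l|l}
Symbol&Role\\\hline
$J$&A set of marked points at which bumps are placed\\
$\rho_J$&Least eigenvalue of $M_J$; its sign gives the side on which $K$ lies\\
$e$&Limiting relative strengths of the bumps\\
$\Theta_J$&Next-order coefficient; its sign gives the side of blow-up\\
$\eps_J$&Common length scale of the bumps
\end{tabular}
\end{center}

In the main theorem, non-degeneracy and the Morse index refer to the operator $\mathcal L-n(n+2)Ku^{p-1}$ on all of $H^1(\Sp^n)$.

\begin{thm}\label{main}
Let $n\ge4$, let $(K^{(m)})$ be admissible, and suppose that $\Theta_J\ne0$ for every resonant $J$.
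\begin{enumerate}[(a)]
\item For large $m$ and each active $J$, equation \eqref{eq} has a non-degenerate solution $u_J$ of Morse index
\[
|J|+\sum_{i\in J}\#\{\text{positive eigenvalues of }A_i\}+\begin{cases}1,&\Theta_J>0,\\0,&\Theta_J<0.\end{cases}
\]
As $m\to\infty$ through indices for which $J$ is active, $u_J\to0$ locally uniformly away from $\{\bar P_i:i\in J\}$. For $i\in J$, the maximum of $u_J$ near $\bar P_i$ is
\[
(1+o(1))\,e_i^{-1}(\bar K_i\eps_J)^{-\frac{n-2}2}.
\]
\item Let $u^{(m)}$ solve \eqref{eq} along a subsequence, with $\max u^{(m)}\to\infty$. Suppose that $u^{(m)}$ is bounded on compact subsets of $\Sp^n\setminus\{\bar P_1,\dots,\bar P_N\}$. Then, for every large $m$ in the subsequence, $u^{(m)}=u_J$ for some active $J$.
\item Suppose also that $K^{(m)}\to\bar K$ in $C^1$, that $\bar K>0$, and that the $\bar P_i$ are the only critical points of $\bar K$. Then there is $C$ such that, for large $m$, the solutions of \eqref{eq} with $\max u>C$ are exactly the $u_J$ with $J$ active.
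\end{enumerate}
\end{thm}

The condition $\Theta_J\neq0$ cannot be omitted; see Remark \ref{sharp}.

In Case III the side of blow-up is not determined by the germs of $K$ at the marked points. Indeed, multiply $K$ by a smooth $\chi>0$ equal to $1$ near these points. This leaves $\rho_J$ unchanged and adds $\frac{n-2}\sigma\int(\chi-1)\bar K(\sum e_i\bar G_i)^q$ to $\Theta_J$. Since $G_i^q$ is not integrable, this number can be made arbitrarily large with either sign.

Let us return to the class \eqref{axi}, with $b_i$ as given there. Put $\mu=\min\{\mu_1,\mu_2,n\}$ and
\begin{gather*}
\beta_i=\mathbf 1_{\{\mu_i=\mu\}}b_i-\mathbf 1_{\{\mu=n\}}\Big(\frac{(n-2)a_i}{12}+\mathbf 1_{\{n=4\}}\frac{2a_i^2}{3K_i}\Big),\\
F(\nu)=\sum_{i=1}^2\beta_iK_i^{\frac{\mu-n}2}\Big(\frac{K_i}{|a_i|}\Big)^{\frac\mu{n-2}}.
\end{gather*}

\begin{cor}\label{coraxi}
Let $n\ge4$, $\mu_1,\mu_2\in(n-2,\infty)$, $\bar\nu\in\Sigma^0$ and $F(\bar\nu)\ne0$. There is $C$ such that the following holds for all $\nu$ near $\bar\nu$ and all $K\in\hat\Sigma_\nu$. If $F(\bar\nu)>0$ and $\nu\in\Sigma^-$, or if $F(\bar\nu)<0$ and $\nu\in\Sigma^+$, then exactly one axisymmetric solution has $\max u>C$. In all other cases, including $\nu\in\Sigma^0$, there is no such solution.
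\end{cor}

For $\mu_1=\mu_2<n$, $F$ is a positive multiple of the function $F_{\mu,b}$ of \cite{LNW}. For $\mu_1<\mu_2<n$ it has the sign of $b_1$, and symmetrically. Thus the corollary contains \cite[Theorem 1.1]{LNW}. It also shows that for $n\ge5$ and $\mu_1,\mu_2>n$, blow-up always occurs from $\Sigma^-$, whatever $b_1$ and $b_2$ are.

Next let $K$ be a positive $C^2$ Morse function on $\Sp^4$, with all its critical points marked, and put
\[
\iota_J=(-1)^{|J|-1+\sum_{i\in J}\operatorname{ind}(K,P_i)}.
\]
When the solutions are uniformly bounded, let $\operatorname{Index}(K)$ be the Leray--Schauder degree of $u-\mathcal L^{-1}(8Ku^3)$ on $\{C^{-1}<u<C,\ \|u\|_{C^{2,\alpha}}<C\}$ for large $C$. Li \cite{L96} proved that if $\rho_J\ne0$ for all $J$, then the solutions are uniformly bounded and
\begin{equation}\label{Li}
\operatorname{Index}(K)=-1+\sum_{\rho_J>0}\iota_J.
\end{equation}
For $J=\{i\}$ his condition reads $\Delta K(P_i)\neq0$. We can now let any of the $\rho_J$ vanish.

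\begin{cor}\label{corS4}
Let $K\in C^4(\Sp^4)$ be a positive Morse function. For each $J$ with $\rho_J=0$ we have, with $\Delta=\Delta_{g_0}$,
\begin{equation}\label{Theta4}
\Theta_J=\frac1{96}\sum_{i\in J}e_i^4\Big(\Delta^2K-2\Delta K-\frac{2(\Delta K)^2}K\Big)(P_i).
\end{equation}
If these numbers are non-zero, then the set of all solutions of \eqref{eq} is compact in $C^2(\Sp^4)$ and
\[
\operatorname{Index}(K)=-1+\sum_{\rho_J>0}\iota_J+\sum_{\rho_J=0,\ \Theta_J<0}\iota_J.
\]
In particular, \eqref{eq} is solvable if the right hand side is not zero.
\end{cor}

A few words on the method and its sources. As in \cite{LNW}, we make a Lyapunov--Schmidt reduction in the framework of \cite{B,BC}, and we separate the common scale of the bumps from their relative strengths. Here the centres move as well, and the reduced energy is expanded in $C^2$, up to the order $\eps^n$ when $n\ge5$ and $\eps^4\ln(1/\eps)$ when $n=4$. The $C^2$ control gives uniqueness and the Morse index. It needs no extra regularity of $K$, because all derivatives fall on the bubbles.

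For one bubble on $\Sp^3$, degenerate situations in which higher derivatives of $K$ and a non-local integral enter were treated by Schneider \cite{S}. Global integral conditions at very flat critical points appear in \cite{CL01}. A division into power, logarithmic and finite-part regimes was recently found for the singular Paneitz equation in \cite{AWZ}. Uniqueness and Morse indices of bubbling solutions of the subcritical approximation are studied in \cite{MM}.

\section{Proof}

In a chart we write $\hat u=\psi u$, where $\psi=(1+|y|^2/4)^{-(n-2)/2}$. Then \eqref{eq} becomes $-\Delta\hat u=n(n-2)K\hat u^p$, and $u^q\,dv_{g_0}=\hat u^q\,dy$. In the chart at $P_i$ we have $\hat G_i=|y|^{2-n}$. On $H^1(\Sp^n)$ we use
\[
\langle u,\varphi\rangle=\frac1{n(n-2)}\int\varphi\,\mathcal Lu,\qquad I[u]=\frac12\|u\|^2-\frac1q\int Ku_+^q.
\]
By elliptic regularity and the maximum principle, the non-zero critical points of $I$ are the solutions of \eqref{eq}. We regard $I'[u]$ as a vector and $I''[u]$ as an operator. The map $I''$ is uniformly continuous on bounded sets, uniformly in $m$. All constants below are independent of $m$.

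\subsection{Reduction to finitely many parameters}

Fix $J$, put $k=|J|$, and let $\eps=\eps^{(m)}\to0^+$ be any sequence. Fix a large $L$. The parameters are
\[
z=(x,\xi)\in\mathcal Z:=[L^{-1},L]^J\times\{\xi_i\in\RR^n:|\xi_i|\le1\}^J.
\]
For $i\in J$ set
\[
s_i=\eps^{\frac{n-2}2}x_i,\qquad\lambda_i=K_i^{\frac12}x_i^{\frac2{n-2}},\qquad\eps_i=\eps\lambda_i.
\]
Define the bubble $V_i$, in the chart at $P_i$, and the approximate solution $W$ by
\begin{equation}\label{V}
\hat V_i=s_i\big(\eps_i^2+|y-\eps_i\xi_i|^2\big)^{-\frac{n-2}2},\qquad W=W_z=\sum_{i\in J}V_i.
\end{equation}
Since $K_is_i^{p-1}=\eps_i^2$, we have $\langle V_i,\varphi\rangle=K_i\int V_i^p\varphi$. The norm $\|V_i\|$ does not depend on $z$.

We write $\partial$ or $\partial_a$ for a derivative in $z$. The notation $f=O_*(h)$ means that $f$ and its $z$-derivatives up to order three are bounded by $Ch$. Let $d_i$ be the distance to $P_i$ and $d=\min_{i\in J}d_i$. From \eqref{V},
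\begin{equation}\label{Vbd}
V_i\asymp\eps^{\frac{n-2}2}(\eps+d_i)^{2-n},\qquad V_i=O_*(V_i),\qquad W=O_*(W).
\end{equation}
The derivatives of $W$ up to order three are bounded in $H^1$. The Gram matrix of the $\partial_aW$ is uniformly positive definite, since it is block diagonal up to $o(1)$. Let $E_z$ be the orthogonal complement of the $\partial_aW$, and let $\Pi$ be the orthogonal projection onto $E_z$. Then $\partial\Pi$ and $\partial^2\Pi$ are bounded.

\subsubsection{The spectrum of the linearized operator}

\begin{lem}\label{spec}
For large $m$ and all $z\in\mathcal Z$, the operator $\Pi I''[W]$ on $E_z$ has a uniformly bounded inverse and exactly $k$ negative eigenvalues.
\end{lem}

\begin{proof}
Let $E'$ consist of the elements of $E_z$ orthogonal to all $V_i$. Bahri's inequality \cite[Proposition 3.1]{B} states that, when the mutual interactions of the bubbles are small,
\[
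\|v\|^2-p\sum_iK_i\int V_i^{p-1}v^2\ge c\|v\|^2\qquad(v\in E').
\]
The bubbles concentrate at distinct points, so $KW^{p-1}-\sum K_iV_i^{p-1}\to0$ in $L^{n/2}$. Hence $I''[W]$ is uniformly positive on $E'$. For the same reason $I''[W]V_i=(1-p)V_i+o(1)$, $\Pi V_i=V_i+o(1)$, and $\langle V_i,V_j\rangle\to0$ for $i\ne j$. The lemma follows from the orthogonal splitting $E_z=\operatorname{span}\{\Pi V_i\}\oplus E'$.
\end{proof}

\subsubsection{Solving for the correction in terms of $z$}

By (H1) and \eqref{Vbd},
\[
\sum_iK_iV_i^p-KW^p=O_*\big(\eps^{\frac{n+2}2}(\eps+d)^{-4}\big).
\]
Take the $L^{2n/(n+2)}$ norm, using $(\eps+d)^{-4}\le\eps^{-3/4}d^{-13/4}$ when $n\ge5$. This gives
\begin{equation}\label{eta}
I'[W]=O_*(\eta)\ \text{ in }H^1,\qquad\eta:=\begin{cases}\eps^2,&n=4,\\ \eps^{\frac n2+\frac14},&n\ge5.\end{cases}
\end{equation}
Write $\ell=\ell(\eps)$. In all three cases, $\eta^2=o(\eps^{n-2}\ell)$.

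\begin{prop}\label{LS}
There is $\delta_0>0$ such that, for large $m$ and $z\in\mathcal Z$, exactly one $v=v(z)\in E_z$ satisfies $\|v\|\le\delta_0$ and $\Pi I'[W+v]=0$. Moreover,
\begin{equation}\label{C2}
\|v\|\le C\eta,\qquad\big\|I[W+v]-I[W]\big\|_{C^2(\mathcal Z)}\le C\eta^2.
\end{equation}
The function $u=W+v$ solves \eqref{eq} if and only if $z$ is a critical point of $I[W+v]$. In that case $u$ is non-degenerate if and only if $z$ is, and the Morse index of $u$ exceeds that of $z$ by $k$.
\end{prop}

\begin{proof}
Lemma \ref{spec}, \eqref{eta} and the contraction principle give existence, uniqueness and $\|v\|\le C\eta$. The implicit function theorem shows that $v$ is $C^1$. Put $g=I'[u]\in E_z^\perp$, so that $\|g\|\le C\eta$.

\medskip\noindent
\underline{Step 1.} We show that $\|\partial v\|+\|\partial g\|\le C\eta$. Let
\[
\mathcal N(W,v)=(W+v)_+^p-W^p-pW^{p-1}v.
\]
Considering $|v|\le W/2$ and $|v|>W/2$ separately, we find
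\begin{equation}\label{N}
\begin{gathered}
W|\mathcal N|+W^2|\mathcal N_W|\le C(W^{p-1}v^2+|v|^q),\\
W|\mathcal N_v|\le C(W^{p-1}|v|+|v|^p).
\end{gathered}
\end{equation}
Since $|\partial W|\le CW$, the second inequality gives $(I''[u]-I''[W])\partial W=O(\eta)$. Also $I''[W]\partial W=\partial(I'[W])=O(\eta)$. Thus
\[
\partial g=I''[u]\partial v+O(\eta).
\]
Differentiating $\Pi g=0$ and $\Pi v=v$ gives
\[
\Pi\partial g=-(\partial\Pi)g=O(\eta),\qquad(1-\Pi)\partial v=(\partial\Pi)v=O(\eta).
\]
Hence $\Pi I''[u]\Pi\partial v=O(\eta)$, and the claim follows from Lemma \ref{spec}.

\medskip\noindent
\underline{Step 2.} Taylor's formula gives $I[u]-I[W]=O(\eta^2)$. Since $g\perp E_z$,
\begin{align}
\partial_a(I[u])&=\langle g,\partial_aW+(\partial_a\Pi)v\rangle\label{grad}\\
&=\partial_a(I[W])+\langle\partial_a(I'[W]),v\rangle-\int K\mathcal N(W,v)\,\partial_aW+\langle g,(\partial_a\Pi)v\rangle.\nonumber
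\end{align}
Each term is $C^1$ in $z$. By \eqref{eta} and Step 1, the second and fourth terms are $O(\eta^2)$ in $C^1$. By \eqref{Vbd} and \eqref{N}, the third term and its derivatives are bounded by
\[
C\int\Big(W^{p-1}v^2+|v|^q+(W^{p-1}|v|+|v|^p)|\partial v|\Big)\le C\eta^2.
\]
This proves \eqref{C2}.

\medskip\noindent
\underline{Step 3.} The $\partial_aW$ form a uniformly independent basis of $E_z^\perp$. By \eqref{grad}, $z$ is therefore critical exactly when $g=0$. At such a point,
\[
\Pi I''[u]\partial_au=-(\partial_a\Pi)g=0,\qquad\langle I''[u]\partial_au,\partial_bu\rangle=\partial_a\partial_b(I[u]).
\]
So $H^1=E_z\oplus\operatorname{span}\{\partial_au\}$ is an orthogonal splitting for the form $I''[u]$. The last assertions follow from Lemma \ref{spec}.
\end{proof}

\subsection{Solving the reduced problem}

Define the normalized reduced energy
\[
\Phi(z)=\frac{2n}\sigma\,\eps^{2-n}\Big(I[W+v]-\frac1n\sum_i\|V_i\|^2\Big).
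\]
Let $\Theta_0=\Theta$ in Cases I and II. In Case III let $\Theta_0$ be the first term on the right of \eqref{III}.

\begin{prop}\label{exp}
We have $\Phi=x\cdot Mx-B(x,\xi)-\ell D_m(x,\xi)$, where
\[
B=\sum_i\frac{x_i^2}{K_i}\Big[Q_i^\sharp(\xi_i)-Q_i^\sharp(0)+\eps\lambda_i\Big(T_i^\sharp(\xi_i)+\frac{2K_i}{x_i}\,\xi_i\cdot\nabla H_i(P_i)\Big)\Big].
\]
The sequence $(D_m)$ is precompact in $C^2(\mathcal Z)$, and $D_m(\cdot,0)\to\Theta_0$ in $C^2$. Here $M$ and $B$ are formed with the data of $K^{(m)}$.
\end{prop}

\begin{proof}
Put
\begin{equation}\label{Y}
Y=K\Big(W^q-\sum_iV_i^q\Big)-q\sum_{i\ne j}K_iV_i^pV_j.
\end{equation}
Using $\langle V_i,V_j\rangle=K_i\int V_i^pV_j$, we obtain the identity
\[
I[W]-\frac1n\sum_i\|V_i\|^2=-\frac1q\sum_i\int(K-K_i)V_i^q-\sum_{i<j}\langle V_i,V_j\rangle-\frac1q\int Y.
\]
Multiply by $\frac{2n}\sigma\eps^{2-n}$, note that $2n/q=n-2$, and insert Lemmas \ref{A1}, \ref{A2} and \ref{A3}. The explicit terms add up to $x\cdot Mx-B$. The remainder is $O_*(\ell)$, and at $\xi=0$ it equals $-\ell(\Theta_0(x)+o(1))$. In Case III this is because the finite parts in the first two lemmas cancel those subtracted in the third.

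By \eqref{C2}, replacing $I[W]$ by $I[W+v]$ adds a term which is $o(\ell)$ in $C^2$. The Arzel\`a--Ascoli theorem finishes the proof.
\end{proof}

We next eliminate the centres.

\begin{prop}\label{Psi}
There is $r_1>0$ such that, for large $m$ and each $x$, the equation $\partial_\xi\Phi=0$ has exactly one solution $\xi(x)$ with $|\xi|\le r_1$, and $\xi(x)\to0$. The function $\Psi(x)=\Phi(x,\xi(x))$ satisfies
\begin{equation}\label{gradPsi}
\nabla\Psi(x)=2Mx-\ell\big(\nabla\Theta(x)+o(1)\big),
\end{equation}
where $o(1)\to0$ in $C^1([L^{-1},L]^J)$.
\end{prop}

\begin{proof}
By Proposition \ref{exp}, the equation is
\begin{equation}\label{xi}
\nabla Q_i^\sharp(\xi_i)=-\eps\lambda_i\big(\nabla T_i^\sharp(\xi_i)+2K_ix_i^{-1}\nabla H_i(P_i)\big)+O(\ell),
\end{equation}
with the error measured in $C^1$. The functions $Q_i^\sharp,T_i^\sharp$ converge in $C^\infty_{\rm loc}$. By parity, $\nabla Q_i^\sharp(0)=0$ and $T_i^\sharp(0)=0$. Since $A_i$ is invertible, the contraction principle gives a unique small solution $\xi(x)$. Differentiating \eqref{xi} shows that $\|\xi\|_{C^1}\le C(\eps+\ell)$.

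Now $\nabla\Psi=(\partial_x\Phi)(x,\xi(x))$. By the precompactness of $(D_m)$, we have $(\partial_xD_m)(x,\xi(x))\to\nabla\Theta_0$ in $C^1$. Also $(\partial_xB)(x,\xi(x))=O((\eps+\ell)^2)$ in $C^1$. In Cases I and II this is $o(\ell)$, which proves \eqref{gradPsi}.

In Case III, $\ell=\eps^2$, and \eqref{xi} gives $\xi_i(x)/\eps\to-\bar\lambda_iA_i^{-1}\zeta_i$ in $C^1$. Furthermore,
\[
\eps^{-2}B(x,\eps\xi')\longrightarrow\sum_i\frac{x_i^2}{\bar K_i}\Big(\frac12\xi_i'\cdot A_i\xi_i'+\bar\lambda_i\,\xi_i'\cdot\zeta_i\Big)\quad\text{in }C^\infty_{\rm loc}.
\]
As a function of $\xi'$, the limit is critical at $\xi_i'=-\bar\lambda_iA_i^{-1}\zeta_i$. Its critical value is $-\frac12\sum x_i^q\,\zeta_i\cdot A_i^{-1}\zeta_i=\Theta-\Theta_0$. Hence $\eps^{-2}(\partial_xB)(x,\xi(x))\to\nabla(\Theta-\Theta_0)$ in $C^1$, and \eqref{gradPsi} follows.
\end{proof}

Suppose now that $J$ is resonant. Let $e^{(m)}\to e$ be the positive unit eigenvector of $M$. Write $x=te^{(m)}+w$ with $w\perp e^{(m)}$, where $t$ lies in a fixed compact subinterval of $(0,\infty)$ and $|w|\le r_2$ for a small fixed $r_2$.

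On the orthogonal complement of $e^{(m)}$, the matrix $M$ is uniformly positive definite. By \eqref{gradPsi}, the equation $\partial_w\Psi=0$ therefore has exactly one solution $w(t)$, and $\|w\|_{C^1}=O(\ell)$. One scalar equation remains:
\begin{equation}\label{scalar}
0=\frac d{dt}\Psi\big(te^{(m)}+w(t)\big)=2\rho_Jt-\ell(\eps)\Big(\frac d{dt}\Theta(te)+o(1)\Big),
\end{equation}
where $o(1)\to0$ in $C^1$. By homogeneity, $\frac d{dt}\Theta(te)=\kappa\Theta_Jt^{\kappa-1}$.

\begin{proof}[Proof of Theorem \ref{main}]
(a) Take $\eps=\eps_J$. By \eqref{rate}, the right hand side of \eqref{scalar} is
\[
\kappa\Theta_J\ell\,\big(t-t^{\kappa-1}+o(1)\big).
\]
Since $\kappa>2$, it has exactly one zero in $[\frac12,2]$. This zero tends to $1$, and the derivative there is non-zero with the sign of $-\Theta_J$. Let $u_J$ be the corresponding solution given by Proposition \ref{LS}. Its parameter is the only critical point of $\Phi$ in a fixed neighbourhood of $(e,0)$.

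The Hessian of $\Phi$ in $\xi$ is close to the block diagonal matrix with blocks $-e_i^2A_i/\bar K_i$. The Hessian of $\Psi$ in $w$ is positive definite. Morse indices add under successive eliminations of non-degenerate variables. Together with Proposition \ref{LS}, this gives non-degeneracy and the stated index.

Away from $\{\bar P_i:i\in J\}$, the potential $Ku_J^{p-1}$ tends to zero in $L^{n/2}_{\rm loc}$. Moser iteration gives $u_J\to0$ locally uniformly there. Proposition \ref{blow} now applies. The sum of bubbles it provides differs from ours by $o(1)$ in $H^1$, so the two sets of scales have ratios tending to $1$. This gives the heights.

\medskip
(b) It suffices to prove the assertion along a further subsequence of any given subsequence. By Proposition \ref{blow} there are $J$, $\eps\to0$ and $z_0\to(\bar x,0)$ such that $\|u-W_{z_0}\|\to0$. Here $\bar x$ is a positive unit vector.

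Choose $L$ so that $(\bar x,0)$ is interior to $\mathcal Z$, and let $z$ minimize $\|u-W_z\|$ on $\mathcal Z$. Then $\|W_z-W_{z_0}\|\to0$. Rescaling by $\eps$ about each $P_i$ shows that $z\to(\bar x,0)$. Thus $z$ is interior and $u-W_z\in E_z$. By Proposition \ref{LS}, $u=W_z+v(z)$ and $z$ is a critical point of $\Phi$.

By Proposition \ref{Psi}, $\xi=\xi(x)$ and $\bar M\bar x=0$. Since $\bar x$ is positive, $J$ is resonant and $\bar x=e$. Hence \eqref{scalar} holds with $t\to1$, that is,
\[
2\rho_J=\kappa\Theta_J\,\ell(\eps)(1+o(1)).
\]
So $J$ is active for large $m$, and $\ell(\eps)/\ell(\eps_J)\to1$. It follows that $\eps/\eps_J\to1$.

The objects $W$, $E_z$ and $v$ depend only on the $s_i$ and $\xi_i$. We may therefore replace $\eps$ by $\eps_J$, which multiplies $x$ by $1+o(1)$. The uniqueness in part (a) gives $u=u_J$.

\medskip
(c) Under these hypotheses Proposition \ref{blow} applies to every sequence of solutions with $\max u\to\infty$, and so does the proof of (b). Hence there is $C$ such that, for large $m$, every solution with $\max u>C$ is some $u_J$. Conversely, $\max u_J>C$ for large $m$ by (a).
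\end{proof}

\begin{proof}[Proof of Corollary \ref{coraxi}]
Let $\nu^{(m)}\to\bar\nu$ and $K^{(m)}\in\hat\Sigma_{\nu^{(m)}}$. This sequence is bounded in $C^1$. Since
\[
\theta^{n-2}=|y|^{n-2}-\frac{n-2}{12}|y|^n+O(|y|^{n+2}),
\]
a subsequence is admissible, with $Q_i=a_i|y|^{n-2}$, $T_i=0$ and
\[
S_i=\Big(\mathbf 1_{\{\mu_i=\mu\}}b_i-\mathbf 1_{\{\mu=n\}}\frac{(n-2)a_i}{12}\Big)|y|^\mu.
\]
We have $M_{ii}>0$ and $M_{12}=-2^{2-n}$. So only $J=\{1,2\}$ is resonant. The sign of $\rho_J$ is that of $\det M$, which is positive on $\Sigma^-$, zero on $\Sigma^0$ and negative on $\Sigma^+$.

From $\bar Me=0$ we get $\bar M_{11}e_1^2=\bar M_{22}e_2^2$, so $e_i^2$ is proportional to $\bar K_i/|\bar a_i|$. When $n=4$, the same equation gives $h_i=-\bar a_ie_i/(3\bar K_i)$ at $x=e$. Therefore
\begin{equation}\label{four}
4\bar a_ie_i^3h_i+6\bar K_ie_i^2h_i^2=-\frac{2\bar a_i^2}{3\bar K_i}e_i^4.
\end{equation}
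In every case, $\Theta_J$ is a positive multiple of $F(\bar\nu)$.

Rotations about the axis preserve the reduction and act on $z$ by rotating the $\xi_i$. By uniqueness, $u_J$ has $\xi=0$ and is axisymmetric.

Conversely, let $u$ be any axisymmetric solution. In the chart at either pole, $\hat u$ is radial and decreasing. Since $K>0$, and $K\ge c$ near the pole, we have for $r\le2$
\[
-r^{n-1}\hat u'(r)=n(n-2)\int_0^rK\hat u^pt^{n-1}\,dt\ge c\,r^n\hat u(r)^p.
\]
Integrating gives $\hat u\le Cr^{-(n-2)/2}$ on each hemisphere. So Theorem \ref{main}(b) applies to every sequence of axisymmetric solutions with $\max u\to\infty$.

Arguing by contradiction along sequences, we obtain $C$ and a neighbourhood of $\bar\nu$ in which the number of axisymmetric solutions with $\max u>C$ is at most the stated one. By Theorem \ref{main}(a), this number is attained in a smaller neighbourhood.
\end{proof}

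\begin{proof}[Proof of Corollary \ref{corS4}]
By Taylor's formula, the constant sequence $K$ is admissible with $\mu=4$, and
\[
a_i=\tfrac18\Delta K(P_i),\qquad b_i=\tfrac1{192}\Delta_y^2K(0)=\tfrac1{192}(\Delta^2K-2\Delta K)(P_i).
\]
The last equality is the conformal covariance of the Paneitz operator $\Delta^2-2\Delta$. Identity \eqref{four} holds for every resonant $J$, and \eqref{Theta4} follows.

No set is active for a constant sequence, so Theorem \ref{main}(c) bounds all solutions from above. The equation at a maximum point gives $\max u\ge c$. Harnack's inequality and Schauder estimates then give compactness.

For the degree, let $K^{(m)}=K-\frac1m\sum_i\chi_i|y|^2$, where $\chi_i$ is a cut-off function equal to $1$ near $P_i$, with small support. For large $m$, the critical points and their Morse indices are unchanged. Each $M_{ii}$ has strictly increased. Hence all $\rho_J(K^{(m)})$ are non-zero, and they are positive exactly when $\rho_J(K)\ge0$. By \eqref{Li},
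\[
\operatorname{Index}(K^{(m)})=-1+\sum_{\rho_J(K)\ge0}\iota_J.
\]
By Theorem \ref{main}(c) and the stability of the degree, this number equals $\operatorname{Index}(K)$ plus the local degrees of the $u_J$. The active sets are the resonant sets with $\Theta_J>0$. Since $A_i$ is a positive multiple of $\nabla^2K(P_i)$, Theorem \ref{main}(a) shows that each such $u_J$ has local degree $\iota_J$. Subtracting these degrees gives the formula.
\end{proof}

\begin{rem}\label{sharp}
If $\Theta_J=0$, a single function $K$ can have an unbounded set of solutions. Let $n-2<\mu<n$ and $(1,1,-a,-a)\in\Sigma^0$. Take a positive axisymmetric $K\in C^1$ which near both poles equals
\[
1+a|y|^{n-2}+S(y),\qquad S(y)=|y|^\mu\cos\ln|y|.
\]
The constant sequence $K$ is admissible for any exponent in $(n-2,\mu)$, with $S_i=0$. Thus $\Theta_J=0$ for $J=\{1,2\}$, and no set is active.

For $\eps=\exp(-2\pi m)$ we have $S(\eps y)=\eps^\mu S(y)$. This identity and the bound $|S|\le|y|^\mu$ are all that the scaling argument in Lemma \ref{A1} needs. So Propositions \ref{exp} and \ref{Psi} hold as in Case I, with $\ell=\eps^{\mu-n+2}$ and
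\[
\Theta(x)=\sum_{i=1}^2\operatorname{Re}\big(c\,\lambda_i^{\mu+\sqrt{-1}}\big),\qquad c=(n-2)\int_0^\infty\frac{r^{n-1+\mu+\sqrt{-1}}}{(1+r^2)^n}\,dr.
\]
The integral is a Beta integral, and $c\ne0$ because the Gamma function has no zeros. Hence $\Theta(te)=c't^\kappa\cos(\frac2{n-2}\ln t+c'')$ with $c'\ne0$. Its derivative has a simple zero, so \eqref{scalar}, with $\rho_J=0$, has a root for every large $m$. The resulting solutions for this fixed $K$ blow up at both poles.
\end{rem}

\appendix
\section{Appendix: Auxiliary estimates}

\subsection{Energy of a sum of bubbles}

We keep the notation of Section 2. In the limits below, all data take their limiting values.

\begin{lem}\label{A1}
We have
\[
\frac{n-2}\sigma\,\eps^{2-n}\int(K-K_i)V_i^q=\frac{x_i^2}{K_i}\big(Q_i^\sharp(\xi_i)+\eps\lambda_iT_i^\sharp(\xi_i)\big)+O_*(\ell).
\]
At $\xi=0$, the remainder divided by $\ell$ tends, in Cases I, II and III respectively, to
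\[
K_i^{\frac{\mu-n}2}x_i^\kappa S_i^\sharp(0),\qquad(n-2)b_ix_i^q,\qquad\frac{n-2}\sigma x_i^q\fp KG_i^q.
\]
\end{lem}

\begin{proof}
Write $K-K_i=Q_i+T_i+\tilde R$ on all of $\RR^n$. By scaling, $Q_i$ and $T_i$ give exactly the displayed terms. We have
\[
\hat V_i^q=O_*\big(\eps^n(\eps+|y|)^{-2n}\big).
\]
On $\{|y|>1\}$ we have $|\tilde R|\le C|y|^{n-1}$, so this region contributes $O_*(\eps^n)$ to $\int\tilde R\hat V_i^q$. On $\{|y|\le1\}$ we have $\tilde R=S_i+R_i$.

In Cases I and II,
\[
\int_{|y|\le1}|y|^\mu\eps^n(\eps+|y|)^{-2n}dy\le C\eps^{n-2}\ell.
\]
With an extra factor $\omega(|y|)$, this integral is $o(\eps^{n-2}\ell)$. Also $\eps^n=o(\eps^{n-2}\ell)$. This proves the bound and shows that only $S_i$ contributes to the limit. At $\xi=0$, scaling gives
\[
\int_{|y|\le1}S_i\hat V_i^q=K_i^{-\frac n2}\eps_i^\mu\,\sigma b_i\int_0^{1/\eps_i}\frac{r^{n+\mu-1}\,dr}{(1+r^2)^n},
\]
which yields the first two limits.

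In Case III, $S_i$ has mean zero and contributes nothing at $\xi=0$. Since
\[
\hat V_i^q-\hat V_i^q|_{\xi=0}=O_*\big(\eps^{n+1}(\eps+|y|)^{-2n-1}\big),
\]
it contributes $O_*(\eps^n)$ in general. By the condition on $\omega$, the function $(\tilde R-S_i\mathbf 1_{\{|y|\le1\}})|y|^{-2n}$ has an integrable majorant independent of $m$. This proves the bound. At $\xi=0$, dominated convergence gives
\[
\eps^{-n}\int\tilde R\hat V_i^q\to x_i^q\int(\tilde R-S_i\mathbf 1_{\{|y|\le1\}})|y|^{-2n}dy.
\]
The last integral is $\fp KG_i^q$, because
\[
\int_{|y|>r}\big(K_i+Q_i+T_i+S_i\mathbf 1_{\{|y|\le1\}}\big)|y|^{-2n}dy=\frac{\sigma K_i}nr^{-n}+\frac{\sigma a_i}2r^{-2}.\qedhere
\]
\end{proof}

\begin{lem}\label{A2}
For $i\ne j$,
\[
\langle V_i,V_j\rangle=\frac\sigma ns_is_j\big(G_j(P_i)+\eps_i\xi_i\cdot\nabla G_j(P_i)+\eps_j\xi_j\cdot\nabla G_i(P_j)\big)+O_*(\eps^n).
\]
At $\xi=0$, the remainder divided by $\eps^n$ tends to $K_ix_i^px_jc_{ij}+K_jx_j^px_ic_{ji}$, where $c_{ij}=\fp G_i^pG_j$.
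\end{lem}

\begin{proof}
Let $P_i'$ be the point with coordinate $\eps_i\xi_i$ in the chart at $P_i$. Away from $P_j$, \eqref{V} gives
\[
V_j=s_j|\cdot-P_j'|^{2-n}+O_*(\eps^{\frac{n+2}2}).
\]
Compute $\langle V_i,V_j\rangle=K_i\int\hat V_i^p\hat V_j\,dy$ in the chart at $P_i$. Insert a smooth cut-off function of small fixed radius, radial about $\eps_i\xi_i$. By \eqref{Vbd}, this changes the integral by $O_*(\eps^n)$. On the support of the cut-off, $\psi|\cdot-P_j'|^{2-n}$ is harmonic. Moreover $K_i\int\hat V_i^p\,dy=\frac\sigma ns_i$ and $\psi(\eps_i\xi_i)=1+O_*(\eps^2)$. The mean value property therefore gives
\[
\langle V_i,V_j\rangle=\frac\sigma ns_is_j|P_i'-P_j'|^{2-n}+O_*(\eps^n).
\]
Taylor's formula yields the first assertion.

Now let $\xi=0$. By Green's formula, $K_i\int V_i^pG_j=\frac\sigma nV_i(P_j)$. For a small fixed $r_0$, the mean value property gives
\begin{equation}\label{cij}
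\begin{split}
\frac\sigma n(V_i-s_iG_i)(P_j)&=K_i\int V_i^pG_j-\frac\sigma ns_iG_j(P_i)\\
&=K_i\int_{|y|>r_0}\hat V_i^p\big(\hat G_j-\hat G_j(0)\big)dy=K_is_i^p(c_{ij}+o(1)).
\end{split}
\end{equation}
Indeed, $\int_{|y|>r}|y|^{-n-2}(\hat G_j-\hat G_j(0))\,dy$ is independent of small $r$. It differs from $\int_{|y|>r}G_i^pG_j$ by a multiple of $r^{-2}$, so it is the finite part.

The functions $\eps^{-(n+2)/2}(V_j-s_jG_j)$ are bounded in $C^1$ near $P_i$. Also $\eps^{-(n-2)/2}(V_j-s_jG_j)\to0$ in $L^1(\Sp^n)$. Hence
\[
\langle V_i,V_j\rangle=s_jK_i\int V_i^pG_j+\frac\sigma ns_i(V_j-s_jG_j)(P_i)+o(\eps^n).
\]
Apply \eqref{cij} to the first term, and \eqref{cij} with $i,j$ exchanged to the second.
\end{proof}

\begin{lem}\label{A3}
Let $Y$ be as in \eqref{Y}. If $n\ge5$, then $\int Y=O_*(\eps^n)$, and in Case III
\[
\eps^{-n}\int Y\to\fp K\Big(\sum_ix_iG_i\Big)^q-\sum_ix_i^q\fp KG_i^q-q\sum_{i\ne j}K_ix_i^px_jc_{ij}.
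\]
If $n=4$, then $\int Y=O_*(\eps^4\ln(1/\eps))$ and
\[
\frac1{\eps^4\ln(1/\eps)}\int Y\to\sigma\sum_i\big(4a_ix_i^3h_i+6K_ix_i^2h_i^2\big).
\]
\end{lem}

\begin{proof}
Away from the $P_i$ we have $Y=O_*(\eps^n)$. Near $P_i$ put $U=W-V_i$, so that $U=O_*(\eps^{(n-2)/2})$ and $U\le CV_i$. Then
\begin{equation}\label{Yloc}
Y=q(K-K_i)V_i^pU+K\big[(V_i+U)^q-V_i^q-qV_i^pU\big]+O_*(\eps^nd^{2-n}).
\end{equation}
The bracket is $V_i^{q-2}U^2$ times a smooth function of $U/V_i$. Thus, on all of $\Sp^n$,
\[
Y=O_*\big(\eps^n((\eps+d)^{-4}+d^{2-n})\big).
\]
This gives both bounds.

For $n\ge5$, the functions $\eps^{-n}Y$ are uniformly integrable. They converge almost everywhere to the integrable function
\[
K\Big(\sum_ix_iG_i\Big)^q-\sum_iK(x_iG_i)^q-q\sum_{i\ne j}K_i(x_iG_i)^px_jG_j.
\]
In Case III the subtracted terms have finite parts, by the two preceding proofs. Hence so does the first term, and the stated limit follows.

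Let $n=4$ and let $R$ be large. On $R\eps<|y|<1/R$, \eqref{Yloc} gives
\[
Y\,dv_{g_0}=\eps^4|y|^{-4}\big(4Q_i(y/|y|)x_i^3h_i+6K_ix_i^2h_i^2+o(1)\big)dy.
\]
Here $o(1)$ tends uniformly to zero as $m\to\infty$ and then $R\to\infty$. The rest of the sphere contributes at most $C_R\eps^4$. Integrating gives the limit.
\end{proof}

\subsection{Estimates for blowing-up solutions}

The argument here follows the scheme of isolated simple blow-up points, due to Schoen, in the form given in \cite{SZ,L95}. See \cite{CL98} for results under $C^1$ flatness conditions and \cite{DH} for the selection of points in Step 3. We give the proof because (H1) controls only one derivative of $K$. We pass to subsequences freely.

We use the theorem of Caffarelli, Gidas and Spruck \cite{CGS}: for a constant $\bar k>0$, every positive solution of $-\Delta f=n(n-2)\bar kf^p$ on $\RR^n$ is obtained from $(1+\bar k|y|^2)^{-(n-2)/2}$ by translation and scaling.

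Put $\gamma=\frac{n-2}2$. Consider a sequence of positive functions $f$ on a fixed ball about $0$ such that
\begin{equation}\label{iso}
-\Delta f=n(n-2)\tilde Kf^p,\qquad\tilde K\ge c,\qquad\|\tilde K\|_{C^1}\le C,\qquad f\le C|y|^{-\gamma}.
\end{equation}
Harnack's inequality holds uniformly on spheres about $0$ in a smaller ball. Since $f$ is superharmonic, $f\le Cf(0)$ there.

If $f(0)\to\infty$, we say that $f$ has an \emph{isolated} blow-up at $0$. Let $\vartheta=f(0)^{-1/\gamma}$. By \cite{CGS}, we may move the origin by $O(\vartheta)$ to a local maximum of $f$, and we always do so. Then \eqref{iso} persists and, with $\vartheta$ redefined accordingly,
\begin{equation}\label{prof}
\vartheta^\gamma f(\vartheta y)\to(1+\bar k|y|^2)^{-\gamma}\quad\text{in }C^2_{\rm loc},\qquad\bar k=\lim\tilde K(0).
\end{equation}
Let $w(t)$ be $t^\gamma$ times the mean of $f$ on $\{|y|=t\}$. The blow-up is \emph{simple} if $w$ has only one critical point in a fixed interval $(0,\varrho)$. The next lemma is \cite[Proposition 2.3]{L95}.

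\begin{lem}\label{simple}
At a simple blow-up, $f(0)f\le C|y|^{2-n}$ in a fixed ball. In $C^1_{\rm loc}$ of the punctured ball,
\[
f(0)f\to\alpha|y|^{2-n}+\mathfrak h,
\]
where $\alpha>0$ and $\mathfrak h$ is harmonic in the whole ball.
\end{lem}

\begin{proof}
In the variable $\tau=\ln t$, Harnack's inequality gives $w''-\gamma^2w\ge-Cw^p$. Fix $\gamma'\in(\gamma/p,\gamma)$. For $R$ large and fixed, $w$ is small and decreasing on $[\tau_0,\tau_1]=[\ln(R\vartheta),\ln\varrho]$. So $w''\ge\gamma'^2w$ there, and $w'(\tau_1)\le0$. Comparison with a multiple of $\cosh\gamma'(\tau_1-\tau)$ gives $w\le C\exp(-\gamma'(\tau-\tau_0))$. A second comparison, with
\[
C_1\frac{\cosh\gamma(\tau_1-\tau)}{\cosh\gamma(\tau_1-\tau_0)}-C_2\exp(-p\gamma'(\tau-\tau_0)),
\]
gives $w\le C(\vartheta/t)^\gamma$. By Harnack's inequality this is the stated bound.

The limit of $f(0)f$ is non-negative and harmonic in the punctured ball, so it has the stated form. Finally $\alpha>0$, because $f(0)\int\tilde Kf^p$ has a positive limit by \eqref{prof} and dominated convergence.
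\end{proof}

\begin{prop}\label{blow}
Let $(K^{(m)})$ be admissible, and let $u=u^{(m)}$ solve \eqref{eq} with $\max u\to\infty$. Assume that $u$ is locally bounded away from the $\bar P_i$, or that the hypotheses of Theorem \ref{main}(c) hold. Then, along a subsequence, there are $J\ne\emptyset$, $\eps\to0$, a positive unit vector $\bar x$ and $z_0\to(\bar x,0)$ such that $\|u-W_{z_0}\|\to0$. For $i\in J$, the maximum of $u$ near $\bar P_i$ is $(1+o(1))\bar x_i^{-1}(\bar K_i\eps)^{-\gamma}$.
\end{prop}

\begin{proof}
Let $P$ be a point near which $u$ is unbounded. Either $P=\bar P_i$, and we use the chart at $P_i$; or $\nabla K\to\nabla\bar K\ne0$ uniformly near $P$, and we use a chart at $P$. In both cases $\bar K(P)>0$. For centres $y_0\to0$ and radii $0<r\le1$, consider
\[
f(y)=r^\gamma\hat u(y_0+ry).
\]
Put $\delta=\hat u(y_0)^{-1/\gamma}$, so that $f(0)^{-2}=(\delta/r)^{n-2}$.

\medskip\noindent
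\underline{Step 1.} \emph{Suppose that $f$ has a simple blow-up at $0$. If $r\to0$, then $\mathfrak h(0)=0$. If $r=1$, then $P$ is some $\bar P_i$ and $y_0/\delta\to0$.}

On a small fixed ball $B_\varrho$ with outer normal $\mathbf n$, the Pohozaev identities read
\begin{align*}
2\gamma^2\int_{B_\varrho}f^q\,\nabla\tilde K&=\int_{\partial B_\varrho}\Big(\partial_{\mathbf n}f\,\nabla f-\tfrac12|\nabla f|^2\mathbf n+2\gamma^2\tilde Kf^q\mathbf n\Big),\\
2\gamma^2\int_{B_\varrho}f^q\,y\cdot\nabla\tilde K&=\int_{\partial B_\varrho}\Big(\gamma f\partial_{\mathbf n}f+\varrho(\partial_{\mathbf n}f)^2-\tfrac\varrho2|\nabla f|^2+2\gamma^2\varrho\tilde Kf^q\Big).
\end{align*}
Multiply by $f(0)^2$ and use Lemma \ref{simple}. With $\mathcal B=B_{\varrho r}(y_0)$, we obtain
\begin{gather}
r\Big|\int_{\mathcal B}\hat u^q\,\nabla K\Big|\le C(\delta/r)^{n-2},\label{P1}\\
(r/\delta)^{n-2}\int_{\mathcal B}\hat u^q\,(y-y_0)\cdot\nabla K\to-\sigma\alpha\,\mathfrak h(0).\label{P2}
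\end{gather}
Set $\Gamma=(|y_0|+\delta)^{n-3}$ if $P=\bar P_i$, and $\Gamma=1$ otherwise. For $y_0+\delta y\in\mathcal B$,
\begin{equation}\label{dom}
|\nabla K(y_0+\delta y)|\le C\Gamma(1+|y|)^{n-3},\qquad\delta^n\hat u(y_0+\delta y)^q\le C(1+|y|)^{-2n}.
\end{equation}
So the integral in \eqref{P2} is $O(\delta\Gamma)$.

Suppose first that $P$ is not marked, or that $|y_0|/\delta\to\infty$. Then $\Gamma^{-1}\nabla K(y_0+\delta y)$ tends pointwise to a non-zero constant vector; in the second case this uses (H1) and (H3). By \eqref{P1}, \eqref{dom} and dominated convergence,
\[
r\Gamma\le C(\delta/r)^{n-2}.
\]
Thus $\delta\Gamma\le C(\delta/r)^{n-1}$, and $\mathfrak h(0)=0$. For $r=1$ this alternative is impossible, because $\Gamma\ge\delta^{n-3}$.

Suppose next that $P=\bar P_i$ and $y_0/\delta\to y_\infty$. Then $\delta\Gamma\le C\delta^{n-2}$, so $\mathfrak h(0)=0$ if $r\to0$. If $r=1$, divide \eqref{P1} by $\delta^{n-3}$ and pass to the limit. This gives $\nabla\bar Q_i^\sharp(\bar K_i^{1/2}y_\infty)=0$, and $y_\infty=0$ by (H3).

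\medskip\noindent
\underline{Step 2.} \emph{Every isolated blow-up of such an $f$ is simple.}

Otherwise the second critical point $t_0$ of $w$ tends to $0$. By \eqref{prof}, $t_0/\vartheta\to\infty$. Replace $r$ by $rt_0\to0$. The new $f$ has a simple blow-up, and the new $w$ satisfies $w'(1)=0$. By Harnack's inequality, the convergence in Lemma \ref{simple} extends to $\RR^n\setminus\{0\}$. Thus $\alpha t^{-\gamma}+\mathfrak h(0)t^\gamma$ is critical at $t=1$. So $\mathfrak h(0)=\alpha>0$, contrary to Step 1.

\medskip\noindent
\underline{Step 3.} \emph{The blow-up points of $u$ are finite in number and isolated.}

We select a finite set $Z$ of critical points of $u$, starting with a maximum point. As long as some critical point $P'$ has $\operatorname{dist}(P',Z)^\gamma u(P')\ge1$, add one at which $u$ is largest. The selected values do not increase and the selected points are $(\max u)^{-1/\gamma}$-separated, so the process stops. Then
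\begin{equation}\label{sel}
\operatorname{dist}(P',P'')^\gamma u(P')\ge1\quad(P'\ne P''\text{ in }Z),\qquad u\le C\operatorname{dist}(\cdot,Z)^{-\gamma}.
\end{equation}
If the second inequality failed, we could rescale about a maximum point of $\operatorname{dist}(\cdot,Z)^\gamma u$. By \cite{CGS} the limit would have a strict maximum. This would produce a critical point of $u$ still eligible for selection.

Suppose that the least distance $r$ between points of $Z$ tends to $0$. Let $y_0$ be a point of a closest pair. By \eqref{sel}, $u$ tends to infinity at $y_0$, so we may form $f$ as above. The rescaled sets $Z$ converge to a discrete set $Z_\infty$ containing $0$ and some $y_1\neq0$. At the rescaled points, $f\ge\frac12$ and $|\nabla f|\le Crf$. Condition \eqref{iso} holds about each of them.

If $f$ were bounded at each of these points, it would converge to a positive entire solution with two critical points. This contradicts \cite{CGS}. So $f$ blows up at one of them, simply by Step 2. Lemma \ref{simple} and Harnack's inequality give $f\to0$ off $Z_\infty$. If $f$ were bounded near another point of $Z_\infty$, elliptic estimates would force $f\to0$ there, contrary to $f\ge\frac12$. Hence all points of $Z_\infty$ are simple blow-up points.

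By Harnack's inequality and Lemma \ref{simple}, the heights at $0$ and $y_1$ are comparable. So $f(0)f$ converges off $Z_\infty$ to a positive superharmonic function on $\RR^n$ with poles at $0$ and $y_1$. This function is at least $\alpha|y|^{2-n}+\alpha'|y-y_1|^{2-n}$ for some $\alpha'>0$. Therefore $\mathfrak h(0)>0$, contrary to Step 1. The points of $Z$ are thus uniformly separated, and the claim follows from \eqref{sel}.

\medskip\noindent
\underline{Step 4.} By Steps 1--3, the blow-up set is $\{\bar P_i:i\in J\}$ for some $J$. Each blow-up is simple, with centre $y_{0,i}$ and scale $\delta_i$, and $y_{0,i}/\delta_i\to0$. Lemma \ref{simple} and Harnack's inequality show that the $\delta_i$ are comparable and that $u\to0$ elsewhere.

Define $\eps$ and $z_0=(x,\xi)$ by
\[
\eps K_ix_i^{1/\gamma}=\delta_i,\qquad|x|=1,\qquad\eps_i\xi_i=y_{0,i}.
\]
Then $z_0\to(\bar x,0)$ with $\bar x$ positive. The formula for the heights follows from \eqref{iso} and \eqref{prof}. By \eqref{prof}, Lemma \ref{simple} and dominated convergence, $u-W_{z_0}\to0$ in $L^q$. Hence $Ku^p-\sum K_iV_i^p\to0$ in $L^{q/p}$, and the equations for $u$ and the $V_i$ give $\|u-W_{z_0}\|\to0$.
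\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AWZ} M. Ahmedou, L. Wu and L. Zhang, \emph{The singular Paneitz equation on four-manifolds: refined blow-up analysis and degree jumps}, arXiv:2611.34424.

\bibitem{B} A. Bahri, \emph{Critical points at infinity in some variational problems}, Pitman Res. Notes Math. Ser. 182, Longman, 1989.

\bibitem{BC} A. Bahri and J.-M. Coron, \emph{The scalar-curvature problem on the standard three-dimensional sphere}, J. Funct. Anal. 95 (1991), 106--172.

\bibitem{BCCH} M. Ben Ayed, Y. Chen, H. Chtioui and M. Hammami, \emph{On the prescribed scalar curvature problem on 4-manifolds}, Duke Math. J. 84 (1996), 633--677.

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CGY} S.-Y. A. Chang, M. Gursky and P. Yang, \emph{The scalar curvature equation on 2- and 3-spheres}, Calc. Var. Partial Differential Equations 1 (1993), 205--229.

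\bibitem{CY} S.-Y. A. Chang and P. Yang, \emph{Prescribing Gaussian curvature on $S^2$}, Acta Math. 159 (1987), 215--259.

\bibitem{CL98} C.-C. Chen and C.-S. Lin, \emph{Estimate of the conformal scalar curvature equation via the method of moving planes. II}, J. Differential Geom. 49 (1998), 115--178.

\bibitem{CL01} C.-C. Chen and C.-S. Lin, \emph{Prescribing scalar curvature on $S^N$. I. A priori estimates}, J. Differential Geom. 57 (2001), 67--171.

\bibitem{DH} O. Druet and E. Hebey, \emph{Stability and instability for Einstein-scalar field Lichnerowicz equations on compact Riemannian manifolds}, Math. Z. 263 (2009), 33--67.

\bibitem{JP} W. Ji and Y. Pu, \emph{Finitely many solutions for the prescribed scalar curvature problem at the critical flatness order}, arXiv:2610.32707.

\bibitem{L95} Y.Y. Li, \emph{Prescribing scalar curvature on $S^n$ and related problems, Part I}, J. Differential Equations 120 (1995), 319--410.

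\bibitem{L96} Y.Y. Li, \emph{Prescribing scalar curvature on $S^n$ and related problems, Part II: Existence and compactness}, Comm. Pure Appl. Math. 49 (1996), 541--597.

\bibitem{LNW} Y.Y. Li, L. Nguyen and B. Wang, \emph{Two-bump axisymmetric solutions of the Nirenberg problem}, arXiv:2606.08537.

\bibitem{MM} A. Malchiodi and M. Mayer, \emph{Prescribing Morse scalar curvatures: subcritical blowing-up solutions}, arXiv:1812.09461.

\bibitem{M} J. Moser, \emph{On a nonlinear problem in differential geometry}, in Dynamical Systems, Academic Press, 1973, 273--280.

\bibitem{S} M. Schneider, \emph{The scalar curvature equation on $S^3$}, arXiv:0808.4005.

\bibitem{SZ} R. Schoen and D. Zhang, \emph{Prescribed scalar curvature on the $n$-sphere}, Calc. Var. Partial Differential Equations 4 (1996), 1--25.

\end{thebibliography}

\end{document}
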